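# Tits components and quasi-isometries: CAT(0) groups and analytic manifolds of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hindawi proved that the existence of nonstandard components of the Tits boundary is a quasi-isometry invariant of closed nonpositively curved real analytic 4-manifolds. We prove two theorems, each of which has his theorem as its four-dimensional analytic case. First, for arbitrary CAT(0) groups, having only countably many nontrivial Tits components, all of finite diameter, is a quasi-isometry invariant. It is equivalent to hyperbolicity relative to wide subgroups. Second, for closed nonpositively curved analytic manifolds of any dimension the countability condition is redundant, so the existence of a Tits component of infinite diameter is a quasi-isometry invariant.

## 1. Introduction

Throughout, $X$ is a proper CAT(0) space on which a group $\Gamma$ acts *geometrically*, that is, properly, cocompactly and by isometries. We write $d_T$ for the Tits metric on $\partial X$. A *component* is a class of points at finite Tits distance, and it is *nontrivial* if it has more than one point. Convergence and closedness in $\partial X$ always refer to the cone topology.

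A *flat* is an isometrically embedded Euclidean plane. Following Hummel and Schroeder [HS], a nontrivial component is *standard* if it contains the boundary of a flat, and *nonstandard* otherwise. An infinite finitely generated group is *wide* if none of its asymptotic cones has a cut point.

### Previous results

- Hindawi [Hi] proved that if the universal covers of two closed nonpositively curved real analytic 4-manifolds are quasi-isometric, then one has a nonstandard component if and only if the other does. His proof rests on the classification of higher rank submanifolds in dimension four [Sc, HS].
- Hruska and Kleiner [HK] proved that all nontrivial components are round spheres if and only if $\Gamma$ is hyperbolic relative to virtually abelian subgroups of rank at least two. Their appendix with Hindawi proves relative hyperbolicity more generally, starting from a given isolated family of convex subspaces that coarsely contains all flats.
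- Behrstock and Hagen [BeH, §6] gave a Tits boundary criterion for relative hyperbolicity of cocompactly cubulated groups. It assumes finitely many orbits of boundary pieces, with quasiconvex stabilizers.
- Druţu and Sapir [DS] proved that hyperbolicity relative to wide subgroups is a quasi-isometry invariant.

### New results

Call $X$ **tame** if it has only countably many nontrivial components and each has finite diameter. This is a property of the metric space $(\partial X,d_T)$ alone. Nothing is assumed about the shape of the components, their stabilizers, or convex subspaces.

**Theorem A.** *Let $\Gamma$ act geometrically on a proper CAT(0) space $X$. The following are equivalent.*

(a) *There are only countably many standard components, and each is closed.*

(b) *$X$ is tame.*

(c) *Every nontrivial component is standard, has diameter at most $2\pi$, and is the limit set of its stabilizer. These stabilizers are wide. There are finitely many orbits of nontrivial components, and $\Gamma$ is hyperbolic relative to the stabilizers of orbit representatives.*

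(d) *$\Gamma$ is hyperbolic relative to a finite collection of wide subgroups.*

The collection may be empty or equal to $\{\Gamma\}$.

**Theorem B.** *Let $X$ be the universal cover of a closed nonpositively curved real analytic manifold of any dimension. If every standard component is closed, then $X$ is tame. Consequently, either some standard component has infinite diameter, or all conclusions of Theorem A(c) hold.*

**Corollary C.** *Let $X_1,X_2$ be quasi-isometric proper CAT(0) spaces with geometric group actions.*

1. *$X_1$ is tame if and only if $X_2$ is tame. In that case neither has a nonstandard component, and every quasi-isometry induces a bijection between their nontrivial components. Corresponding components have quasi-isometric stabilizers.*
2. *Suppose that both are universal covers of closed nonpositively curved analytic manifolds, of any dimension. Then $X_1$ has a component of infinite diameter if and only if $X_2$ does.*

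For analytic 4-manifolds, three conditions coincide: having a nonstandard component, not being tame, and having a component of infinite diameter (§6). Hindawi's theorem is therefore a special case of each part of Corollary C. Part 2 removes the restriction on dimension. Part 1 also removes the analyticity and manifold hypotheses.

Outside dimension four we prove that a nonstandard component prevents tameness. We do not prove that every non-tame space has a nonstandard component. It is the other two formulations of Hindawi's invariant that we extend.

The main new steps are Proposition 3.1, which derives local finiteness from countability, and Proposition 5.1, which derives countability from analyticity without classifying higher rank submanifolds.

## 2. Preliminaries

Write $N_r(H)$ for the closed $r$-neighbourhood of $H\subset X$, and $\Lambda(H)\subset\partial X$ for its limit set. We use the following standard facts.

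**(F1)** The Tits metric is lower semicontinuous [Ba, II.4.11]. Hence a component of finite diameter is closed.

**(F2)** If $x_n\to\xi$, $y_n\to\eta$ and $d(o,[x_n,y_n])\to\infty$ for a fixed $o\in X$, then $d_T(\xi,\eta)\le\pi$ [Ba, II.4.11 and III.3.1].

**(F3)** An isometry is *rank one* if it has an axis and no axis of it bounds a flat half-plane. The limit set of a group of isometries containing no rank one isometry has Tits diameter at most $2\pi$. The argument is due to Ballmann and Buyalo; this version is in [Xi, §2.5].

**(F4)** (Sierpiński.) A partition of a compact interval into countably many nonempty closed sets has only one member.

An indexed family $\mathcal H$ of subsets is *isolated* if for every $r$ there is $\kappa(r)$ such that
$$\operatorname{diam}\big(N_r(H)\cap N_r(H')\big)\le\kappa(r)$$
for distinct members $H,H'$.

We use these results of Druţu and Sapir [DS].

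**(DS1)** (Theorems 1.11 and 5.1, partly with Osin.) The group $\Gamma$ is hyperbolic relative to finitely generated subgroups $G_1,\dots,G_k$ if and only if every asymptotic cone of $X$ is tree-graded with respect to the ultralimits of the sets $gG_io$. These ultralimits are called *pieces*. Tree-graded means that pieces are closed and geodesic, distinct pieces share at most one point, and every nontrivial simple geodesic triangle lies in a piece.

**(DS2)** (§4.) In that case the family of cosets is isolated and the $G_i$ are undistorted. Quasi-geodesics with given constants and endpoints in a coset stay uniformly close to it.

**(DS3)** (Theorem 1.7.) In that case a quasi-isometrically embedded wide group, such as $\mathbb Z^2$, lies in a neighbourhood of a coset. The radius is uniform for given embedding constants.

**(DS4)** (Theorem 1.6.) Being hyperbolic relative to finitely many wide subgroups is a quasi-isometry invariant.

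**Lemma 2.1.** *Let $\rho$ be a ray whose endpoint $\xi$ lies in a nontrivial component. Suppose that $t_n\to\infty$, $g_n\in\Gamma$, and $g_n\rho(t_n+\cdot)$ converges to a line $\ell$. Then $\ell$ bounds a flat half-plane.*

*Proof.* This is the usual flat sector argument. Choose $\eta$ with $\theta=\angle(\xi,\eta)\in(0,\pi)$. Then $\angle_{\rho(t)}(\xi,\eta)\to\theta$ [BrH, II.9.8]. Pass to a subsequence with $g_n\eta\to\eta'$. Upper semicontinuity of angles at points and lower semicontinuity of the Tits angle give
$$\theta\le\angle_{\ell(t)}(\ell(\infty),\eta')\le\angle(\ell(\infty),\eta')\le\theta\qquad\text{for all }t.$$
By [BrH, II.9.9], the rays from $\ell(t)$ to $\ell(\infty)$ and $\eta'$ bound a flat sector of angle $\theta$. As $t\to-\infty$ these sectors increase to a half-plane. ∎

**Lemma 2.2.** *Let $\mathcal H$ be a $\Gamma$-invariant isolated family. Suppose that, for some $r_0$, every flat lies in the $r_0$-neighbourhood of a member. Then every ray with endpoint in a nontrivial component lies in a bounded neighbourhood of some $H\in\mathcal H$ such that $N_{r_0}(H)$ contains a flat.*

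*Proof.* Discard the members whose $r_0$-neighbourhood contains no flat. Put $L=\kappa(r_0+1)+2$. There is $R\ge L$ such that, for every isometrically embedded Euclidean disc of radius $R$, the concentric disc of radius $L$ lies in some $N_{r_0+1}(H)$. Otherwise, translates of counterexamples with $R\to\infty$ would subconverge to a flat, contradicting the hypothesis.

Now consider a flat half-plane, and the discs of radius $L$ centred at its points of depth at least $R$. Two such discs with centres at distance at most $1$ overlap in a set of diameter greater than $\kappa(r_0+1)$. They therefore determine the same $H$. Hence the half-plane lies in a single $N_{r_1}(H)$, where $r_1=R+r_0+1$.

Let $\rho$ be a ray as in the statement, and put $L'=\kappa(r_1+1)+2$. By Lemma 2.1 and cocompactness, for all large $t$ the segment $\rho[t-L',t+L']$ lies in some $N_{r_1+1}(H_t)$. The same overlap argument shows that $H_t$ is eventually constant. ∎

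For a standard component $C$, let $H_C$ be the union of all flats with boundary in $C$. Let $\Gamma_C$ be the stabilizer of $C$.

**Lemma 2.3.** *If $C$ is closed, then $\Lambda(H_C)\subset C$.*

*Proof.* Let $x_n\in H_C$ converge to $\zeta\in\partial X$. Choose a line through $x_n$ with both endpoints in $C$. The convex function $d(o,\cdot)$ is nondecreasing along one of its two rays from $x_n$. Let $\xi_n\in C$ be the endpoint of that ray. After passing to a subsequence, $\xi_n\to\xi\in C$.

Choose $y_n$ so far along the ray that $y_n\to\xi$. Then $d(o,[x_n,y_n])=d(o,x_n)\to\infty$, so $\zeta\in C$ by (F2). ∎

## 3. Theorem A: (a) implies (c)

Assume (a) throughout this section.

### 3.1. Local finiteness

Let $\mathcal F$ be the space of isometric embeddings $f:\mathbb R^2\to X$, with locally uniform convergence. The map $f\mapsto f(0)$ is proper, so $\mathcal F$ is locally compact and $\Gamma$ acts cocompactly on it. Call a subset of $\mathcal F$ *invariant* if it is preserved by $\Gamma$ and by translations of $\mathbb R^2$.

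Let $c(f)$ be the component containing the boundary of $f(\mathbb R^2)$. By (a), the map $c$ takes countably many values and has closed fibres.

Suppose that $\mathcal E\subset\mathcal F$ is closed and invariant, and that $c|_{\mathcal E}$ is locally constant. Consider the closed sets
$$H_C^{\mathcal E}=\{f(0):f\in\mathcal E,\ c(f)=C\}.$$
They have the following properties.

> $(*)$ Each compact set meets only finitely many of them. The nonempty ones fall into finitely many $\Gamma$-orbits, and $\Gamma_C$ acts cocompactly on $H_C^{\mathcal E}$.

The first assertion holds because a locally constant function takes finitely many values on a compact set. For the others, take a compact set $K$ with $\Gamma K=X$, and let $C_1,\dots,C_k$ index the sets that meet $K$. Every orbit is represented among these. For each $C_i$ in the orbit of $C$, choose $g_i$ with $g_iC=C_i$. If $x\in H_C^{\mathcal E}$ and $gx\in K$, then $gC=C_i$ for some $i$. The element $g_i^{-1}g\in\Gamma_C$ moves $x$ into $g_i^{-1}K$, which proves cocompactness.

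**Proposition 3.1.** *The map $c$ is locally constant on $\mathcal F$.*

*Proof.* We may assume that $\mathcal F\neq\emptyset$. Define a Cantor–Bendixson sequence as follows. Put $\mathcal F^0=\mathcal F$. Let $\mathcal F^{\alpha+1}$ be the set of points at which $c|_{\mathcal F^\alpha}$ is not locally constant. At limit ordinals take intersections. All these sets are closed and invariant.

By Baire's theorem, $\mathcal F^{\alpha+1}\ne\mathcal F^\alpha$ whenever $\mathcal F^\alpha\ne\emptyset$. By cocompactness, the sequence cannot first become empty at a limit ordinal. So there is a last nonempty set $\mathcal F^\lambda$, and $c$ is locally constant on it. We must show that $\lambda=0$.

Suppose that $\lambda>0$. Fix $f\in\mathcal F^\lambda$, and put $C=c(f)$ and $H=H_C^{\mathcal F^\lambda}$. By $(*)$ there is a compact set $K$ with $N_1(H)\subset\Gamma_CK$. For $\alpha<\lambda$ put
$$Z_\alpha=\{f'\in\mathcal F^{\alpha+1}:\ c(f')=C,\ f'(0)\in K,\ d(f'(0),H)=1\}.$$
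These sets are compact and nested. We claim that they are nonempty.

Since $f\in\mathcal F^{\alpha+1}$, there are $f_n\in\mathcal F^\alpha$ with $f_n\to f$ and $c(f_n)\ne C$. By Lemma 2.3, the ray $t\mapsto f_n(t,0)$, $t\geq 0$, does not stay in $N_1(H)$. For large $n$, let $t_n$ be the first time at which its distance from $H$ is $1$. Since $f(\mathbb R^2)\subset H$, we have $t_n\to\infty$.

Choose $g_n\in\Gamma_C$ with $g_nf_n(t_n,0)\in K$. A subsequence of
$$f_n'=g_nf_n\big(\,\cdot+(t_n,0)\big)\in\mathcal F^\alpha$$
converges to some $f'\in\mathcal F^\alpha$ with $f'(0)\in K$ and $d(f'(0),H)=1$. The ray $f'(t,0)$, $t\le0$, lies in $N_1(H)$, so $c(f')=C$ by Lemma 2.3. On the other hand $c(f_n')\ne C$, because $g_n$ preserves $C$. Hence $f'\in\mathcal F^{\alpha+1}$, and $f'\in Z_\alpha$. This proves the claim.

By compactness, some $f'$ lies in every $Z_\alpha$. Then
$$f'\in\bigcap_{\alpha<\lambda}\mathcal F^{\alpha+1}=\mathcal F^\lambda$$
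and $c(f')=C$. Thus $f'(0)\in H$, contradicting $d(f'(0),H)=1$. ∎

So $(*)$ applies to the sets $H_C$ themselves.

**Lemma 3.2.** *The family $\{H_C\}$ is isolated. Every nontrivial component $C$ is standard, and every ray with endpoint in $C$ lies in a bounded neighbourhood of $H_C$. Moreover, $C$ is the limit set of $H_C$ and of $\Gamma_C$, and $\operatorname{diam}C\le2\pi$.*

*Proof.* Suppose that isolation fails for some $r$. After translating, local finiteness gives fixed $C\ne C'$ for which $N_r(H_C)\cap N_r(H_{C'})$ is unbounded. By Lemma 2.3, a limit point of this set lies in $C\cap C'$, which is impossible.

By Lemma 2.2, a ray with endpoint $\xi$ in a nontrivial component stays near some $H_C$. Lemma 2.3 then gives $\xi\in C$. Together with $(*)$, this proves everything except the diameter bound.

The endpoints of any axis of an element of $\Gamma_C$ lie in $C$. By Lemma 2.1, such an axis bounds a flat half-plane. Now apply (F3). ∎

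### 3.2. Relative hyperbolicity

The next two arguments adapt those of [Hi, §§3–4] and [KL] to the sets $H_C$, which need not be convex.

**Lemma 3.3.** *There is $D$ with the following property. If $p,q$ are nearest points of $H_C$ to $x,y$ respectively, and $d(p,q)\ge D$, then $[x,y]$ passes within $D$ of both $p$ and $q$.*

*Proof.* Otherwise, after exchanging the endpoints if necessary, there are examples with $d(p_n,q_n)\ge n$ and $d(p_n,[x_n,y_n])\ge n$. By $(*)$ we may assume that $C$ is fixed and $p_n\to p$. We may also assume that $x_n,y_n,q_n$ converge to $\xi,\zeta,\eta\in\partial X$. Then $\eta\in C$.

For $z\in[y_n,q_n]$, the point $q_n$ is a nearest point of $H_C$ to $z$. Hence $d(z,p_n)\ge d(z,q_n)$, and so $d(z,p_n)\ge n/2$. Two applications of (F2) give $\zeta\in C$ and then $\xi\in C$.

The segments $[p_n,x_n]$ converge to a ray $\rho$ ending at $\xi$ with $d(\rho(t),H_C)=t$. This contradicts Lemma 3.2. ∎

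We record three consequences.

**(i)** *If $p$ is a nearest point of $H_C$ to $x$ and $q\in H_C$, then $[x,q]$ passes within $D$ of $p$.* This is trivial if $d(p,q)<D$, and otherwise it is the case $y=q$ of the lemma.

**(ii)** *Segments with endpoints in $H_C$ lie in $N_D(H_C)$.* Indeed, let $x\in[a,b]$ with $a,b\in H_C$, and let $p$ be a nearest point to $x$. Both $[x,a]$ and $[x,b]$ meet the convex ball $N_D(p)$, so $x\in N_D(p)$. Since $C=\Lambda(H_C)$, rays from points of $H_C$ to points of $C$ also lie in $N_D(H_C)$.

**(iii)** *Lines with both endpoints in $C$ lie in $N_{2D}(H_C)$.* Such a line stays a bounded distance from $H_C$. By Lemma 3.3 it enters $N_D(H_C)$ arbitrarily far out in both directions. Now use (ii) and convexity of the metric.

**Proposition 3.4.** *Every asymptotic cone $X_\omega$ of $X$ is tree-graded with respect to the ultralimits of the sets $H_C$.*

*Proof.* The cone is CAT(0), so its segments are ultralimits of segments. Pieces are closed, and they are convex by (ii).

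Suppose that $\lim_\omega H_{C_n}$ and $\lim_\omega H_{C_n'}$ share distinct points $(x_n)$ and $(y_n)$. By Lemma 3.3 and (ii), for $\omega$-almost every $n$ the middle third of $[x_n,y_n]$ lies in $N_{2D}(H_{C_n})\cap N_{2D}(H_{C_n'})$. Isolation gives $C_n=C_n'$ for $\omega$-almost every $n$.

To treat triangles, put $L=\kappa(2D+1)+2$. We claim that there is $R\ge L$ with the following property. If a point $m$ on one side of a triangle in $X$ is at distance at least $R$ from the other two sides, then the subsegment of radius $L$ about $m$ lies in some $N_{2D+1}(H_C)$.

If not, take counterexamples with $R\to\infty$ and translate the points $m$ into a compact set. Along a subsequence, the three vertices converge in $\partial X$ and the distinguished sides converge to a line. By (F2), applied to the other two sides, the two endpoints of this line lie in one component. That component is nontrivial, so (iii) gives a contradiction. This proves the claim.

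Now let $xyz$ be a nontrivial simple triangle in $X_\omega$. A compact subsegment $I$ of the interior of $[x,y]$ has positive distance from the other two sides. Represent the triangle by triangles in $X$, and $I$ by subsegments $I_n$ of their sides. By the claim and the overlap argument of Lemma 2.2, $\omega$-almost every $I_n$ lies in a single $N_{2D+1}(H_{C_n})$. So $I$ lies in a piece. Pieces are closed and distinct pieces share at most one point, so all of $[x,y]$ lies in one piece $H_\omega$.

By (i), both $[z,x]$ and $[z,y]$ contain the point of $H_\omega$ nearest to $z$. Since the triangle is simple, that point is $z$. By convexity the triangle lies in $H_\omega$. ∎

By $(*)$ and (ii), each $\Gamma_C$ acts properly and cocompactly on a quasiconvex set. It is therefore finitely generated and undistorted. The sets $H_C$ correspond bijectively to the cosets of the stabilizers of orbit representatives, and they are uniformly Hausdorff close to the corresponding orbits. So (DS1) gives the relative hyperbolicity asserted in (c).

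### 3.3. The stabilizers are wide

Every asymptotic cone of $\Gamma_C$ is homeomorphic to a piece $H_\omega=\lim_\omega H_C$. Let $m\in H_\omega$ and $x,y\in H_\omega\setminus\{m\}$, represented by $m_n,x_n,y_n\in H_C$. We join $x$ to $y$ in $H_\omega\setminus\{m\}$.

As in Lemma 2.3, choose a ray from $x_n$ to some $\xi_n\in C$ along which $d(m_n,\cdot)$ is nondecreasing. Its ultralimit avoids $m$ and is asymptotic to the ray $\rho=\lim_\omega[m_n,\xi_n)$. By (ii), both rays lie in the convex set $H_\omega$. So $x$ can be joined to $\rho(1)$ in $H_\omega\setminus\{m\}$. In the same way, $y$ can be joined to $\rho'(1)$, where $\rho'=\lim_\omega[m_n,\eta_n)$ and $\eta_n\in C$.

Since $\operatorname{diam}C\le2\pi<7$, we can pass from $\xi_n$ to $\eta_n$ in $C$ in seven steps of Tits length at most $1$. Two rays with a common origin and endpoints at Tits distance at most $1$ are at distance at most $2t\sin(1/2)$ at time $t$. Taking ultralimits, we obtain points of $H_\omega$ at distance $1$ from $m$, running from $\rho(1)$ to $\rho'(1)$, with consecutive distances less than $1$. The segments between consecutive points lie in $H_\omega$ and avoid $m$.

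Thus $\Gamma_C$ is wide, and (c) is proved.

## 4. End of the proof of Theorem A

The implication (b) ⇒ (a) follows from (F1). The implications (c) ⇒ (b) and (c) ⇒ (d) are immediate. It remains to prove (d) ⇒ (a).

Let $\Gamma$ be hyperbolic relative to wide subgroups $G_i$, and let $\mathcal H$ be the countable family of sets $gG_io$, indexed by cosets. By (DS2), this family is isolated, and rays from $H$ to $\Lambda(H)$ stay near $H$. Hence the closed sets $\Lambda(H)$ are pairwise disjoint.

By (DS3) and Lemma 2.2, these sets cover all nontrivial components. Applying (F4) to Tits paths shows that each nontrivial component lies in a single $\Lambda(H)$. It now suffices to show that each $\Lambda(H)$ lies in a single component.

Let $\rho,\rho'$ be rays from $p\in H$ to $\xi,\eta\in\Lambda(H)$. Form an asymptotic cone with constant base point $p$ and scales $n$. The ultralimit $H_\omega$ is homeomorphic to a cone of a wide group. So $(\rho(n))$ and $(\rho'(n))$ are joined by a path avoiding $p$.

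Subdividing this path gives sequences
$$z_n^0=\rho(n),\quad z_n^1,\ \dots,\quad z_n^k=\rho'(n)$$
with $\lim_\omega d(p,[z_n^j,z_n^{j+1}])/n>0$ for every $j<k$. Pass to a subsequence along which all these distances tend to infinity and every $z_n^j$ converges in $\partial X$. Then (F2) gives $d_T(\xi,\eta)\le k\pi$. This proves Theorem A. ∎

*Proof of Corollary C(1).* The equivalence follows from Theorem A and (DS4). The absence of nonstandard components is part of (c).

In the tame case, (DS3) shows that a quasi-isometry maps each $H_C$ into a bounded neighbourhood of some $H_{C'}$. The same holds for a quasi-inverse. The sets are unbounded and the families are isolated, so these two assignments are mutually inverse, and the image of $H_C$ is at finite Hausdorff distance from $H_{C'}$. Hence $\Gamma_C$ and $\Gamma_{C'}$ are quasi-isometric. ∎

## 5. Analytic manifolds

In this section $X/\Gamma$ is a closed nonpositively curved real analytic manifold, and **every standard component is assumed to be closed**. By Theorem A, it is enough to show that there are only countably many standard components.

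The use of subanalytic families of flats and parallel sets goes back to Bangert and Schroeder [BS]. Recall that, by analyticity, the parallel set of a geodesic is a complete totally geodesic submanifold of the form $\mathbb R\times Q$; see [Xi, §2.3].

### 5.1. Families of product submanifolds

For $m\ge2$, let $\mathrm{Gr}_m$ be the bundle of $m$-planes in $TX$. Give it a $\Gamma$-invariant Riemannian metric for which the footpoint map is 1-Lipschitz.

Call a $\Gamma$-invariant subset of this bundle, or of an associated bundle, *definable* if its quotient is definable in the o-minimal structure $\mathbb R_{\rm an}$. For subsets of a compact analytic manifold this means subanalytic. We use the following standard properties [DM].

- Sets obtained from definable sets by first-order formulas are definable.
- Definable sets and maps are $C^3$ off a definable set of smaller dimension.
- Taking the closure does not increase the dimension.
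- A definable set with empty interior in a definable manifold has smaller dimension.
- Compact definable sets are triangulable.

Let $\mathcal A_m$ be the set of $\Pi\in\mathrm{Gr}_m$ such that $P(\Pi)=\exp\Pi$ is totally geodesic and has a nonzero parallel tangent vector field. Let $E(\Pi)\subset\Pi$ be the space of values at the footpoint of the parallel tangent fields. Both $\mathcal A_m$ and $\{(\Pi,v):v\in E(\Pi),\ |v|=1\}$ are closed. They are definable, because by analyticity the defining conditions need only be checked on the unit ball of $\Pi$.

Each $P(\Pi)$ is a product $\mathbb R\times Q$ with $\dim Q\geq 1$. So its boundary lies in one standard component $c(\Pi)$, and $P(\Pi)\subset H_{c(\Pi)}$. By our assumption, the fibres of $c$ are closed.

The *leaf* of $\Pi$ is the embedded submanifold $\{T_xP(\Pi):x\in P(\Pi)\}$. Lying on the same leaf is a closed relation on $\mathcal A_m$.

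Given a smooth local section $\sigma$ of the tautological bundle of $\mathrm{Gr}_m$, move each $\Pi$ by parallel transport with velocity $\sigma(\Pi)$. We call the resulting local flows *leaf flows*. They preserve each leaf, and their compositions act transitively on it. Their lifts by parallel transport preserve $E$.

Call $A\subset\mathcal A_m$ *admissible* if it is closed, definable and a union of leaves.

**Proposition 5.1.** *If $A$ is admissible, then $c(A)$ is countable.*

Every flat is of the form $P(\Pi)$ with $\Pi\in\mathcal A_2$. So this proposition, Theorem A and (F1) imply Theorem B.

We prove the proposition by descending induction on $m$ and, for fixed $m$, by induction on $\dim A$. The cases $m>\dim X$ and $A=\emptyset$ are trivial. Fix $A$, and put
$$A^+=\{\Pi\in A:\ \Pi\subset\Pi'\text{ for some }\Pi'\in\mathcal A_{m'},\ m'>m\}.$$
This set is admissible, and $c(A^+)$ is countable by the induction on $m$.

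### 5.2. The generic part of $A$

Let $U_0$ be the set of points of $A\setminus A^+$ near which $A$ is a $C^3$ submanifold of dimension $\dim A$ and $E$ is a $C^3$ vector bundle. It is definable and open in $A$. The set $A\setminus(A^+\cup U_0)$ has smaller dimension than $A$. The leaf flows show that $U_0$ is a union of leaves, and these leaves foliate it. Put
$$V_\Pi=T_\Pi U_0\,/\,T_\Pi(\text{leaf}).$$

A curve $\Pi_r$ representing $\zeta\in V_\Pi$ gives a family of totally geodesic submanifolds $P(\Pi_r)$. Let $J_\zeta$ be its normal velocity at $r=0$. This is a normal vector field on $P(\Pi)$. It depends linearly on $\zeta$, and it is unchanged when $\zeta$ is transported by the holonomy of the foliation.

Along any geodesic of $P(\Pi)$, the field $J_\zeta$ is the normal part of the variation field of a family of geodesics. As $P(\Pi)$ is totally geodesic, $J_\zeta$ is therefore a Jacobi field. In particular it is analytic along geodesics, and $|J_\zeta|$ is convex on $P(\Pi)$.

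Write $\gamma_v$ for the geodesic with initial vector $v$, and define
$$\Sigma(\Pi)=\{v\in E(\Pi):\ |v|=1,\ J_\zeta\text{ is parallel along }\gamma_v\text{ for some }\zeta\ne0\}.$$
Parallelism need only be checked on $[0,1]$. So $\Sigma$ has a definable graph, which is closed over $U_0$.

The sets $\Sigma(\Pi)$ are also invariant under parallel transport along leaves. Indeed, a convex function on a Euclidean plane that is constant on one line is constant on each parallel line. So if $J_\zeta$ is parallel along $\gamma_v$, it has constant length along each geodesic of $P(\Pi)$ parallel to $\gamma_v$. In nonpositive curvature, a Jacobi field of constant length is parallel.

**Lemma 5.2.** *The set of $\Pi\in U_0$ for which $\Sigma(\Pi)$ is the whole unit sphere of $E(\Pi)$ has empty interior.*

*Proof.* Suppose that it contains a nonempty open set, and let $S$ be the unit sphere bundle of $E$ over that set. A vector $\eta\in T_{(\Pi,v)}S$ varies the geodesic $\gamma_v$, and so determines a Jacobi field $Y_\eta$ along it.

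We first show that at every point of $S$ there is $\eta$ such that $Y_\eta$ is parallel and the image of $\eta$ in $V_\Pi$ is nonzero. Choose $\zeta\ne0$ with $J_\zeta$ parallel along $\gamma_v$, and lift it to a curve $(\Pi_r,v_r)$ in $S$.

On compact subsets, parametrize $P(\Pi_r)$ by $P(\Pi)$ with initial velocity $J_\zeta$. Since $P(\Pi)$ is totally geodesic, the first variation of the induced metric vanishes. Hence so does the first variation of its Levi-Civita connection. Pull back the unit parallel fields extending $v_r$. Their derivative $b$ at $r=0$ is then a parallel tangent field on $P(\Pi)$, orthogonal to the field extending $v$.

The tangential part of the variation field of $\gamma_{v_r}$ has covariant derivative $b$, and its normal part $J_\zeta$ is parallel. The vertical vector $b\in E(\Pi)\cap v^\perp$ is tangent to $S$ and gives the Jacobi field $tb$. Subtracting it from the velocity of our curve gives the required $\eta$.

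The spaces $\{\eta:Y_\eta\text{ is parallel}\}$ are the kernels of the continuous semidefinite forms $\int_0^1|Y_\eta'|^2$. On some nonempty open subset of $S$ they form a continuous subbundle. By Peano's theorem there is a $C^1$ curve $(\Pi_r,v_r)$ tangent to this subbundle whose initial velocity has nonzero image in $V_{\Pi_0}$.

The length of $r\mapsto\gamma_{v_r}(t)$ is independent of $t$, so all the geodesics $\gamma_{v_r}$ are parallel. Thus the parallel set of $\gamma_{v_0}$ contains every $P(\Pi_r)$. These submanifolds are not all equal, so the parallel set has dimension greater than $m$. Hence $\Pi_0\in A^+$, a contradiction. ∎

An upper semicontinuous compact-valued map from a Baire space to a metric space is continuous on a residual set [Fo]. So the set of discontinuity points of $\Sigma$ also has empty interior in $U_0$. This set and the set in Lemma 5.2 are definable unions of leaves.

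Remove the closures of these two sets from $U_0$, and call the remainder $U$. Then $B=A\setminus U$ is the union of $A^+$ and an admissible set of smaller dimension than $A$. By induction,
$$B\text{ is admissible and }c(B)\text{ is countable.}\tag{1}$$

### 5.3. Returning geodesics

Let $\widehat U=\{(\Pi,v):\Pi\in U,\ v\in\Pi,\ |v|=1\}$, with the leafwise geodesic flow $\phi_t$. For $a=(\Pi,v)$, write $\gamma_a=\gamma_v$ and $c(a)=c(\Pi)$. Define a quadratic form on $V_\Pi$ by
$$q_a(\zeta)=\langle J_\zeta,\nabla_vJ_\zeta\rangle,$$
evaluated at the footpoint. Identify the spaces $V$ along an orbit by holonomy. The Jacobi equation and nonpositive curvature give
$$\frac{d}{dt}\,q_{\phi_ta}(\zeta)\ \ge\ |J_\zeta'(t)|^2.\tag{2}$$

Call $a$ *regular* if no $J_\zeta$ with $\zeta\ne0$ is parallel along $\gamma_a$. In that case, by analyticity, $\int_I|J_\zeta'|^2$ is positive definite for every compact interval $I$ of positive length.

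Using such monotone forms to obtain hyperbolicity is a classical idea; see [Le]. The next proof combines it with Hadamard's graph method.

**Lemma 5.3.** *Suppose that $a_*=(\Pi_*,w)$ is regular and $q_{a_*}$ is nondegenerate. Then $a_*$ has an open neighbourhood $O\subset\widehat U$ such that $c$ is constant on*
$$O^+=\{a\in O:\ \phi_Ta\in\Gamma O\text{ for arbitrarily large }T\}.$$

*Proof.* **Choice of neighbourhoods.** Take a small disc $\Delta\subset U$ through $\Pi_*$, transverse to the foliation. Give it coordinates $z=(x,y)\in\mathbb R^u\times\mathbb R^s$ centred at $\Pi_*$. For $\Pi\in\Delta$, identify $V_\Pi$ with $T_\Pi\Delta$ and write $\zeta=(\zeta_x,\zeta_y)$. Choose the coordinates so that
$$q_{a_*}(\zeta)=q_0(\zeta):=|\zeta_x|^2-|\zeta_y|^2.$$

There are $\mu\in(0,1)$ and a neighbourhood $O_1$ of $a_*$ such that, for every $a\in O_1$ lying over $\Delta$,
$$|q_a(\zeta)-q_0(\zeta)|\le\mu|\zeta|^2,\qquad \int_0^1|J_\zeta'|^2\ge2\mu|\zeta|^2,\qquad \int_{-1}^0|J_\zeta'|^2\ge2\mu|\zeta|^2.\tag{3}$$
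Put $\theta=\sqrt{(1-\mu)/(1+\mu)}<1$.

Let $\delta>0$ be small. Shrink $\Delta$ to a ball $\{|z|<10\varepsilon\}$ lying within $\delta$ of $\Pi_*$. We may assume that each leaf meets $\Delta$ at most once. Indeed, two nearby points of one leaf are joined by the lift of a short geodesic, so they lie in the same plaque.

Choose $O$ within $\delta$ of $a_*$, and so small that the leaf of each $a\in O$ meets $\Delta$ at a point $z(a)$ with $|z(a)|\le(1-\theta)\varepsilon/2$.

**One return.** Suppose that $a\in O$ and $\phi_Ta\in gO$, where $T\ge3$ and $g\in\Gamma$. The relation
$$\{(z,z')\in\Delta\times\Delta:\ z\text{ and }gz'\text{ lie on the same leaf}\}$$
is closed in $\Delta\times\Delta$. It is the graph of a holonomy diffeomorphism $h_g$ between open subsets of $\Delta$. This map sends $z_0=z(a)$ to $z_0'=z(g^{-1}\phi_Ta)$.

For $z'=h_g(z)$, consider the segment in $P(z)$ joining the footpoints of $z$ and $gz'$. Its endpoints are within $2\delta$ of those of $\gamma_a[0,T]$. By convexity, the two segments are uniformly close. So, for $\delta$ small enough independently of $T$, the segment has length at least $2$, and its lift to $\widehat U$ starts in $O_1$ and ends in $gO_1$.

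For $\zeta'=dh_g(\zeta)$, inequalities (2) and (3) now give
$$q_0(\zeta')\ \ge\ q_0(\zeta)+\mu|\zeta|^2+\mu|\zeta'|^2.$$
Consequently,
$$\begin{aligned}\zeta_y=0&\ \Longrightarrow\ |\zeta_x'|\ge|\zeta_x|\ \text{ and }\ |\zeta_y'|\le\theta|\zeta_x'|,\\ \zeta_x'=0&\ \Longrightarrow\ |\zeta_y|\ge|\zeta_y'|\ \text{ and }\ |\zeta_x|\le\theta|\zeta_y|.\end{aligned}\tag{4}$$

Write $z_0=(x_0,y_0)$ and $z_0'=(x_0',y_0')$. By (4), the map $x\mapsto\mathrm{pr}_x\,h_g(x,y_0)$ is a local diffeomorphism that does not decrease lengths. Lift through it the radial segments of length at most $2\varepsilon$ starting at $x_0'$. A partial lift has length at most $2\varepsilon$, and its image under $h_g$ has length at most $4\varepsilon$. Both therefore stay in a compact part of $\Delta$. Since the graph of $h_g$ is closed, every lift extends over the whole segment.

This gives a $C^1$ right inverse on the ball of radius $2\varepsilon$ about $x_0'$. By (4), the image of $h_g$ therefore contains the graph $y=\alpha(x)$ of a $\theta$-Lipschitz map through $z_0'$, defined on $\{|x|\le\varepsilon\}$. It satisfies
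$$|\alpha|\le\theta\varepsilon+2|z_0'|\le\varepsilon.$$
Symmetrically, the domain of $h_g$ contains the graph $x=\beta(y)$ of a $\theta$-Lipschitz map from $\{|y|\le\varepsilon\}$ to $\{|x|\le\varepsilon\}$.

By the contraction principle, any graph of the first kind meets any graph of the second kind, even when they come from different returns.

**Comparing two orbits.** If $O^+$ is empty there is nothing to prove. Otherwise fix $b\in O^+$. Choose $T_n'\to\infty$ and $k_n\in\Gamma$ such that $b_n=k_n^{-1}\phi_{T_n'}b\in O$ and the geodesics $\gamma_{b_n}$ converge to a line $\ell$.

Let $a\in O^+$ be arbitrary, with $\phi_{T_n}a\in g_nO$ and $T_n\to\infty$. By the previous step, there is $z_n\in\{|x|\le\varepsilon,\ |y|\le\varepsilon\}$ lying in both the domain of $h_{g_n}$ and the image of $h_{k_n}$. Its leaf meets $\Delta$, $g_n\Delta$ and $k_n^{-1}\Delta$. By convexity,
$$\gamma_a[0,T_n]\ \cup\ \gamma_{b_n}[-T_n',0]\ \subset\ N_{2\delta}(P(z_n)).$$

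For a subsequential limit $z$ of the $z_n$, both $\gamma_a(\infty)$ and $\ell(-\infty)$ lie in $\partial P(z)$. Thus $c(a)$ is the component of $\ell(-\infty)$, which does not depend on $a$. ∎

Countably many of these neighbourhoods $O_i$ cover all regular points with nondegenerate form. The set
$$\mathcal C=\bigcup_i\Gamma\cdot c(O_i^+)$$
is a countable set of components.

### 5.4. End of the induction

Let $\Pi\in U$. We show that $c(\Pi)\in c(B)\cup\mathcal C$. By (1), this proves Proposition 5.1.

By the definition of $U$, there is a unit vector $v\in E(\Pi)\setminus\Sigma(\Pi)$. Put $(\Pi_t,v_t)=\phi_t(\Pi,v)$. Consider the accumulation points of this orbit modulo $\Gamma$ as $t\to\infty$. They all lie over $A=U\cup B$.

**Case 1: all accumulation points lie over $B$.** Then $d(\Pi_t,B)\to0$.

The set $B$ is locally path connected, and $c|_B$ has countably many fibres, all closed. By (F4), $c|_B$ is locally constant. By cocompactness there is $r>0$ such that points of $B$ at distance at most $3r$ have the same value of $c$.

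For large $t$, the points of $B$ within $r$ of $\Pi_t$ therefore determine a single component $C\in c(B)$. It is locally constant in $t$, and hence constant. So $\gamma_v(t)\in N_r(H_C)$ for all large $t$. Lemma 2.3 gives $\gamma_v(\infty)\in C$, and thus $c(\Pi)=C$.

**Case 2: some accumulation point $a_*=(\Pi_*,w)$ lies over $U$.** Say $g_n^{-1}(\Pi_{t_n},v_{t_n})\to a_*$, with $t_n\to\infty$. Then $w\in E(\Pi_*)$.

Since $\Sigma$ is parallel along leaves, the vectors $v_t$ stay a fixed positive angle away from $\Sigma(\Pi_t)$, or else these sets are all empty. Since $\Sigma$ is continuous at $\Pi_*$, it follows that $w\notin\Sigma(\Pi_*)$. So $a_*$ is regular.

We claim that $q_{a_*}$ is nondegenerate. Let its positive index, negative index and nullity be $u,s,k$. By (2) and regularity, the form at $\phi_1a_*$ has positive index at least $u+k$, and the form at $\phi_{-1}a_*$ has negative index at least $s+k$. Both conditions are open.

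So for large $n$, the positive index along our orbit is at most $u$ at time $t_n-1$ and at least $u+k$ at time $t_n+1$. By (2), this index is nondecreasing in time. Since $t_n\to\infty$, we conclude that $k=0$.

Therefore $a_*\in O_i$ for some $i$. For large $n$ we have $g_n^{-1}(\Pi_{t_n},v_{t_n})\in O_i^+$, so $c(\Pi)\in\mathcal C$.

This proves Proposition 5.1 and Theorem B. ∎

*Proof of Corollary C(2).* By Theorem B and (F1), such a universal cover is tame exactly when it has no component of infinite diameter. Apply Corollary C(1). ∎

## 6. Recovering the four-dimensional theorem

Let $X$ be the universal cover of a closed nonpositively curved analytic 4-manifold. If $X$ is tame, it has no nonstandard component, by Theorem A.

Conversely, suppose that $X$ has no nonstandard component. If $X$ has higher rank, its Tits boundary has diameter $\pi$, so $X$ is tame.

If $X$ has rank one, we use two results of Hummel and Schroeder [HS], recalled in [Hi, §2] and [Xi, Theorem 2.7].

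- Nonstandard components exist precisely when two distinct maximal higher rank submanifolds of the form $Q\times\mathbb R$, with $Q$ a nonflat surface, intersect.
- If no two such submanifolds intersect, each standard component is the boundary of a single higher rank submanifold.

So every standard component has diameter $\pi$, and $X$ is tame by Theorem B.

Thus, for these 4-manifolds, a nonstandard component exists if and only if $X$ is not tame, and this holds if and only if some component has infinite diameter. Either part of Corollary C now gives [Hi, Theorem 1.1].
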